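\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pg}[1][]{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara\ #1}\ }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\title{Components and singularities of\\ stable octic double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

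\begin{document}
\maketitle

\begin{abstract}
  We classify the irreducible components of all KSBA-stable limits
  of octic double planes, with no normality hypothesis. They come
  from five families of curves. Four lie on the surfaces found by
  Evans, Simonetti and Urz\'ua in the normal case. The fifth lies on
  \(\PP(1,3,22)\) and gives a new boundary divisor. We also show that
  exactly \(360\) baskets of non-Gorenstein singularities occur on
  normal limits, which disproves a conjecture of those authors.
\end{abstract}

\section{Introduction}

\pg An {\em octic double plane} is a double cover of the complex
projective plane branched along a smooth curve of degree \(8\). These
surfaces have \(K^2=2\) and \(p_g=3\), and depend on \(36\)
moduli. Their moduli space is compactified by the stable surfaces of
Koll\'ar, Shepherd-Barron and Alexeev
\cite{KSB,Alexeev,KollarFamilies}. We call the surfaces in this
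compactification {\em stable limits}.

\pg Anthes \cite{Anthes} described the Gorenstein stable
limits. Evans, Simonetti and Urz\'ua \cite{ESU} proved that a {\em
  normal} stable limit is a double cover of \(\PP^2\),
\(\PP(1,1,4)\), \(\PP(1,4,25)\) or
\[\HP(5)=\{x_1x_4+x_2^{13}+x_3^2=0\}\subset\PP(1,2,13,25),\]
and listed candidates for its non-Gorenstein singularities. Akaike,
Enokizono, Hattori and Koto \cite{AEHK} extended this to normal limits
everywhere on the Noether line. We improve the theorem of \cite{ESU}
in two ways. We remove the normality hypothesis, by classifying the
components of arbitrary stable limits. In the normal case, we decide
which of the candidate singularities exist.

\pg The covering involution extends to any stable limit \(X\). Let
\(Y\) be the quotient. By a {\em component} we mean a pair
\((Z,\Delta_Z)\), where \(Z\) is the normalisation of an irreducible
component of \(Y\), and \(\Delta_Z\) is the conductor plus half the
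branch curve.

Let \(S\) be a \(\QQ\)-factorial normal projective surface and
\(\Delta\) an effective \(\QQ\)-divisor, with arbitrary
singularities. On a log resolution \(\pi\colon S'\to S\), write
\(K_{S'}+\Delta'=\pi^*(K_S+\Delta)\). Form \(\Delta''\) from
\(\Delta'\) by lowering to \(1\) the coefficients above \(1\) and
raising to \(0\) the negative ones. If \(K_{S'}+\Delta''\) is big, we
call the log canonical model of \((S',\Delta'')\) the {\em truncated
  model} of \((S,\Delta)\). Otherwise there is no truncated model. A
log canonical pair with \(K_S+\Delta\) ample is its own truncated
model.

\pg[Theorem.]\label{thm:components} {\em A pair \((Z,\Delta_Z)\) is a
  component of a stable limit of octic double planes if and only if it
  is the truncated model of one of the following pairs \((S,\Delta)\):
  \begin{itemize}
  \item[1.] \((\PP^2,\half B)\) with \(\deg B=8\);
  \item[2.] \((\PP(1,1,4),\half B)\) with \(\deg B=16\);
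  \item[3.] \((\PP(1,4,25),\half B)\) with \(\deg B=80\);
  \item[4.] \((\HP(5),\half B)\) with \(\deg B=40\);
  \item[5.] \((\PP(1,3,22),D+\half B)\) with \(\deg B=66\), where
    \(D\) is the curve of degree \(1\).
  \end{itemize}
  Here \(B\) is cut out by any nonzero form of the given weighted
  degree, and may be non-reduced. The part of the normalised limit
  over \(Z\) is obtained by taking the square root of this form.}

For example, a general plane octic with a fivefold point has truncated
model \((\FF_1,E+\half\tilde B)\), where \(E\) is the exceptional
curve. The union of a triple line \(3L\) and a general quintic \(B_5\)
has truncated model \((\PP^2,L+\half B_5)\).

\pg[Corollary.]\label{cor:main} {\em (a) The stable limits with
  irreducible quotient are exactly the double covers given by the log
  canonical pairs in Cases 1--4.

  (b) A general pair in Case 5 is its own truncated model and does not
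  arise from Cases 1--4. The limits with such a component fill out a
  boundary divisor of the moduli space.}

\pg For \(0\leq t_1\leq t_2\), let \(\Sigma(t_1,t_2)\) denote a
singularity whose minimal resolution has the following dual graph of
rational curves. Here \(\circ\) is a \(-4\)-curve and each
\(\bullet\) is a \(-2\)-curve.
\begin{center}
  \begin{tikzpicture}[scale=0.9,inner sep=1pt]
    \node (o) at (0,0) {\(\circ\)};
    \foreach \s/\n in {-1/1,1/2} {
      \node (a) at (\s,0) {\(\bullet\)};
      \node (b) at (2*\s,0) {\(\cdots\)};
      \node (c) at (3*\s,0) {\(\bullet\)};
      \node (d) at (3.8*\s,0.5) {\(\bullet\)};
      \node (e) at (3.8*\s,-0.5) {\(\bullet\)};
      \draw (o) -- (a) -- (b) -- (c) -- (d);
      \draw (c) -- (e);
      \node at (2*\s,-0.6) {\(\underbrace{\hspace{2cm}}_{t_{\n}}\)};}
  \end{tikzpicture}
\end{center}
When \(t_i=0\), the fork is attached to the \(-4\)-curve. Graphs (a),
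(b) and (c) of \cite[Figure 1]{ESU} are \(\Sigma(0,0)\),
\(\Sigma(0,t)\) with \(t\geq1\), and \(\Sigma(t_1,t_2)\) with
\(t_1\geq1\).

\pg[Theorem.]\label{thm:baskets} {\em The non-Gorenstein singularities
  of a normal, non-Gorenstein stable limit form one of the following
  baskets.
  \begin{itemize}
  \item Over \(\PP(1,1,4)\): either two points \(\frac14(1,1)\), or one
    point \(\Sigma(t_1,t_2)\) with
    \[t_1+t_2\leq34\quad\mbox{and}\quad(t_1,t_2)\neq(2,32).\]
  \item Over \(\PP(1,4,25)\): a point \(\frac1{50}(1,29)\), together
    with either two points \(\frac14(1,1)\) or one point
    \(\Sigma(0,t_2)\) with \(t_2\leq33\).
  \item Over \(\HP(5)\): a point \(\frac1{50}(1,29)\).
  \end{itemize}
  Conversely, each of these \(360\) baskets occurs.}

\pg[Remark.] In \cite{ESU} it is conjectured that \(t_1+t_2\leq21\)
for graph (c), and it is asserted that \(t_2\leq19\). Both statements
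fail, and \ref{pg:example} gives an explicit counterexample. The
argument for the second bounds the index of an \(A_q\) singularity by
the degree of its equation, which is not valid. We do not use
it. Theorem \ref{thm:baskets} also shows that graph (c) never occurs
over \(\PP(1,4,25)\).

\pg[Remark.] The four surfaces in Corollary \ref{cor:main}(a) can also
be obtained from Hacking's theory \cite{Hacking}. That theory needs
the branch curve to be proportional to \(-K_Y\), which fails for
reducible \(Y\) in general. We instead study one component at a time,
in the spirit of limit linear series \cite{EH}. The valuations of
Section \ref{sct:standard} and their link with degenerations of
\(\PP^2\) are known: see \cite{DHKRS,CFKLRS,ADL} and \cite[Section
6]{LXZ}. What is new is that they account for every component. Case 5
comes from Orevkov's octic with a \((3,22)\)-cusp \cite{Orevkov}, and
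is analogous to the tails found for \(K^2=1\), \(p_g=2\) in
\cite{GPSZ}. For the existence part of Theorem \ref{thm:baskets} we
prescribe a discriminant by permutations, following Stothers
\cite{Stothers} and Miranda and Persson \cite{MP}.

\pg[Overview.] Section \ref{sct:background} fixes notation. Section
\ref{sct:strategy} shows how to recover a component from its
valuation. Section \ref{sct:standard} introduces some standard
valuations, and Section \ref{sct:reducing} shows that no others are
needed. The main results are proved in Section \ref{sct:classif}.
Section \ref{sct:conclusion} gives an example and says what remains
open.

\section{Background}
\label{sct:background}

\pg[Models.]\label{pg:models} Let \(R=\CC[[t]]\), with fraction field
\(\KK\), and let \(F=0\) be a smooth octic in \(\PP^2_\KK\). A {\em
  model} is a normal flat projective \(R\)-scheme \(\YY\) with generic
fibre \(\PP^2_\KK\) and reduced central fibre \(Y\), such that
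\((\YY,Y+\half\BB)\) is log canonical. Here \(\BB\) is the closure of
the octic. The model is {\em stable} if \(K_\YY+\half\BB\) is
ample. Its components \((Z,\Delta_Z)\) are defined as in the
introduction, and adjunction gives
\(K_Z+\Delta_Z=(K_\YY+\half\BB)|_Z\). Finite base change preserves
models and their components. We make such base changes freely, and
always call the uniformiser \(t\).

A stable family \(\XX\) of octic double planes over \(R\) is a
relative canonical model, so the covering involution extends to
it. The involution preserves \(t\), and \(\XX\) is smooth over \(R\)
at the generic points of the central fibre. Hence no vertical divisor
is fixed pointwise, and the quotient is a stable model by
\cite[Proposition 5.20]{KM}. Conversely, given a stable model, a
quadratic base change makes the order of \(F\) even along every
component. Normalising in \(\KK(\PP^2)(\sqrt F)\) then gives a stable
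family of surfaces, by the same proposition. So it is enough to study
stable models.

\pg[Logarithmic forms.]\label{pg:log} Call a rational \(m\)-canonical
form {\em logarithmic} if it has a pole of order at most \(m\) along
every divisorial valuation. Let \(L_m(S,\Delta)\) be the space of
logarithmic forms in \(H^0(S,m(K_S+\Delta))\). With the notation of
the introduction,
\[L_m(S,\Delta)=H^0(S',m(K_{S'}+\Delta'')).\] So the truncated model
exists if and only if these spaces grow quadratically. They then
determine it, even if we only know them for sufficiently divisible
\(m\). Indeed, the surface is their \(\mathrm{Proj}\), and the
boundary coefficient of a curve is the largest pole order along it
divided by \(m\).

\pg[Initial forms.]\label{pg:initial} A {\em vertical valuation} is a
\(\ZZ\)-valued valuation \(v\) of \(\KK(\PP^2)\) which extends that of
\(\KK\), and whose residue field \(\kappa(v)\) has transcendence
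degree \(2\) over \(\CC\). Every component of a model defines one. A
vertical valuation extends uniquely under base change, with the same
residue field.

Choose affine coordinates \(x,y\) on \(\PP^2_\KK\), and let \(A_m\) be
the space of polynomials of degree at most \(m\). For
\(0\neq\sigma\in A_m\), let \(\ini(\sigma)\in\kappa(v)\) be the
residue of \(t^{-v(\sigma)}\sigma\). Since \(\KK\) is complete,
\(\{\sigma\in A_m:v(\sigma)\geq0\}\) is a lattice. Its image
\(V_m=V_m(v)\) in \(\kappa(v)\) therefore satisfies
\begin{equation}\label{eq:dim}
  \dim_\CC V_m=\tbinom{m+2}2 .
\end{equation}
Let \(\bigoplus\hat V_mT^m\) be the integral closure of the ring
\(\bigoplus V_mT^m\) in \(\kappa(v)[T]\). Put \(f=\ini(F)\). Scale
\(dx\wedge dy\) by a power of \(t\) so that it has order zero along
\(v\), and let \(\nu\) be its reduction. For even \(m\), define
\[L_m(v)=\{\mbox{logarithmic forms }\sigma\nu^m/f^{m/2}\mbox{ with
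  }\sigma\in\hat V_m\}.\]

If \(z=(y-\phi(x))/t^c\) with \(\phi\in\KK[x]\), the {\em Gauss
  valuation of \((x,z)\)} is the \(t\)-adic valuation of
\(R[x,z]\). It has \(V_m\subset\CC[x,z]\) and \(\nu=dx\wedge dz\).

\section{Strategy}
\label{sct:strategy}

\pg The first two lemmas recover a component from its valuation, and
give a criterion for a valuation to appear in the stable model. The
third restricts the valuations which can appear.

\pg[Lemma.]\label{lma:restrict} {\em Let \((Z,\Delta_Z)\) be a
  component of a model, with valuation \(v\). Then
  \(L_m(v)\subset H^0(Z,m(K_Z+\Delta_Z))\). If the model is stable,
  equality holds for sufficiently divisible \(m\).}
\begin{proof}
  Let \(E\subset Z\) be a prime divisor. If \(E\) lies in the
  conductor, it has coefficient \(1\) in \(\Delta_Z\), and logarithmic
  forms satisfy the required bound along \(E\). Otherwise \(\YY\) is
  smooth over \(R\) at the generic point of \(E\), and \(Z\) is the
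  only vertical divisor there. For \(\sigma\in A_m\), the form
  \(\sigma(dx\wedge dy)^m/F^{m/2}\) is a section of
  \(m(K+\half\BB)\) on the generic fibre. Once scaled to have order
  zero along \(Z\), it is therefore a section at the generic point of
  \(E\). So all forms in \(V_m\nu^m/f^{m/2}\) satisfy the required
  bound along \(E\). This bound reads \(\ord_E\geq-em\) on \(V_m\) for
  a constant \(e\), so it passes to the integral closure.

  If \(\YY\) is stable, consider the section ring of an ample Cartier
  multiple of \(K_\YY+\half\BB\). Its restriction to \(Z\) lies in
  \(\bigoplus V_m\nu^m/f^{m/2}\). As \(Z\to\YY\) is finite, the
  section ring on \(Z\) is integral over this restriction. Its
  elements are logarithmic because \((Z,\Delta_Z)\) is log canonical.
\end{proof}

\pg[Lemma.]\label{lma:survive} {\em Suppose that \(F\) and a vertical
  valuation \(v\) are defined over \(\CC(t)\), and that \(\dim L_m(v)\)
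  grows quadratically. Then, after base change, \(v\) is a component
  of the stable model.}
\begin{proof}
  Semistable reduction gives a model having \(v\) as a component. The
  minimal model program for \(K_\YY+\half\BB\), followed by the
  morphism to the log canonical model, turns it into the stable model
  \cite[Chapter 7]{KM}. No step changes the generic fibre, where this
  divisor is ample. Suppose that some step contracts \(v\). Just
  before that step, its component \(Z\) is covered by curves on which
  \(K_Z+\Delta_Z\) has nonpositive degree. But \(K_Z+\Delta_Z\) is big
  by Lemma \ref{lma:restrict}, a contradiction.
\end{proof}

\pg[Lemma.]\label{lma:cube} {\em Let \(v\) be a component of the
  stable model, and let \(w\) be the Gauss valuation of
  \((x,z)\). Suppose that \(v(x),v(z)\geq0\) and that the residue of
  \(x\) in \(\kappa(v)\) is nonconstant. If \(v\neq w\), then the
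  residues of \(x\) and \(z\) satisfy an irreducible equation
  \(h(x,z)=0\), which involves \(z\), and \(h^3\) divides
  \(\ini_w(F)\).}
\begin{proof}
  The kernel of \(\CC[x,z]\to\kappa(v)\) is nonzero because
  \(v\neq w\), and it meets \(\CC[x]\) trivially. So it is generated
  by an irreducible \(h\) involving \(z\). The centre of \(v\) on
  \(\UU=\mathrm{Spec}\,R[x,z]\) is the generic point \(\xi\) of the
  curve \(h=0\) in the central fibre \(U\).

  Suppose that \(h^3\nmid\ini_w(F)\). Then \((U,\half\BB|_U)\) is log
  canonical at \(\xi\). By inversion of adjunction \cite[Section
  5.4]{KM}, so is \((\UU,U+\half\BB)\). Take \(m\) sufficiently
  divisible, and let \(\omega\) be a section of
  \(m(K_\YY+Y+\half\BB)\) which does not vanish on the component
  \(v\). As a form, \(\omega\) has a pole of order exactly \(m\) along
  \(v\). Its pole along \(w\) has order at most \(m\), because
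  \((\YY,Y+\half\BB)\) is log canonical. Thus \(\omega=g\omega_0\),
  where \(\omega_0\) generates \(m(K_\UU+U+\half\BB)\) at \(\xi\) and
  \(g\) is regular at \(\xi\). The pole of \(\omega_0\) along \(v\)
  has order at most \(m\), so \(v(g)=0\) and \(g\) is a unit at
  \(\xi\).

  It follows that the ratio of two such sections \(\omega\) has
  residue in the function field of the curve \(h=0\). By ampleness
  these residues generate \(\kappa(v)\), which is a contradiction.
\end{proof}

\section{Standard valuations}
\label{sct:standard}

\pg[Definition.]\label{dfn:standard} For \(\eps\in\{0,1\}\) and
integers \(a\geq1\), \(c>3a\), let \(w^\eps_{a,c}\) be the Gauss
valuation of \((x,z)\), where
\[z=\left(y-x^2-t^{3a}x^5+\eps t^{5a}x^7\right)/t^c.\]
Its {\em slope} is \(s=2+c/a\). A vertical valuation is {\em standard}
if, for some projective coordinates and some uniformiser, it has one
of the following types:
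\begin{itemize}
\item[1.] the Gauss valuation of \((x,y)\);
\item[2.] the Gauss valuation of \((x,(y-x^2)/t^c)\) with \(c\geq1\);
\item[3.] \(w^0_{a,c}\) with \(5<s<13/2\);
\item[4.] \(w^0_{a,c}\) with \(s=13/2\);
\item[5.] \(w^0_{a,c}\) with \(13/2<s\leq7\), or \(w^1_{a,c}\) with
  \(7<s\leq22/3\).
\end{itemize}

\pg[Some plane curves.]\label{pg:curves} We use the following complex
polynomials, of degrees \(2,3,3,5,8,8\):
\begin{align*}
  Q&=y-x^2, & H&=Q^2-2xy^2Q+y^5=P^2+y^4Q,\\
  P&=Q-xy^2, & \theta&=PH-yQ^2N=P^3+y^3Q^3-yPQN,\\
  N&=xQ-y^3=xP-y^2Q, & \Theta&=\theta+3N^2Q+3NH.
\end{align*}
For \(\sigma\in\CC[x,y]\), let \([\sigma]\) be the initial form of
\(\sigma(t^ax,t^{2a}y)\) with respect to \(w^\eps_{a,c}\). To compute
it, write \(\sigma\) in the variables \(x\) and
\(\eta=y-x^2-x^5+\eps x^7\), with weights \(1\) and \(s\). Then take
the part of lowest weight and rename \(\eta\) as \(z\). Since
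\(P+\eps x^7-\eta=-2x^3Q-xQ^2\) has weight \(8\), we may use
\(P+\eps x^7\) in place of \(\eta\) when \(s<8\).

For \(\eps=0\) and \(5<s\leq7\), we read off
\[[x]=x,\quad[y]=x^2,\quad[Q]=x^5,\quad[P]=z,\quad[N]=xz.\] Moreover
\([H]\) and \([\theta]\) are the lowest weight parts of \(z^2+x^{13}\)
and \(z^3+x^{21}\) respectively.

Next, give \(x\) and \(P\) weights \(1\) and \(7\), and write \(O(k)\)
for terms of weight at least \(k\). Then \(y=x^2+O(5)\),
\(Q=x^5+O(7)\) and
\begin{gather*}
  N=xP-x^9+O(11),\qquad H=x^{13}+P^2+O(15),\\
  \theta=P^3+x^{21}-x^8P^2+O(23).
\end{gather*}
Hence
\[\Theta=(P+x^7)^3+\left(3xP^3-x^8P^2-6x^{15}P-3x^{22}\right)+O(23).\]
The second bracket equals \(-x^{22}\) when \(P=-x^7\). So for
\(\eps=1\) and \(7<s\leq22/3\), the form \([\Theta]\) is the lowest
weight part of \(z^3-x^{22}\). In this range we also have
\([N]=-x^8\). The curve \(\Theta=0\) is Orevkov's octic.

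\pg[Lemma.]\label{lma:manetti} {\em Let \(v\) have Type 1, 2, 3 or
  4. Let \(S\) be the surface in the corresponding case of Theorem
  \ref{thm:components}, and let \(d=1,2,10\) or \(5\)
  respectively. Then \(V_m=H^0(S,\OO(dm))\), with the first
  homogeneous coordinate set equal to \(1\).}
\begin{proof}
  Type 1 is clear. In Type 2 we have \(1,x,x^2\in V_1\) and
  \(z\in V_2\). So \(V_m\) contains the \(\binom{m+2}2\) monomials
  \(x^iz^j\) with \(i+4j\leq2m\), and these span it by \eqref{eq:dim}.

  In Types 3 and 4 we have \(1,x,x^2\in V_1\), \(x^5\in V_2\) and
  \(z,xz\in V_3\). Taking products, \(V_m\) contains
  \[M_m=\{x^iz^j\,:\,j\leq1,\ 2i+13j\leq5m\}.\] This set has
  \(1,3,6\) elements for \(m=0,1,2\), and \(5m-5\) elements for
  \(m\geq3\). Thus \(|M_m|=\dim A_m-\dim A_{m-5}\). The form
  \([H]\in V_5\) is monic and quadratic in \(z\). So the sets
  \([H]^kM_{m-5k}\), \(k\geq0\), are jointly independent, and they
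  form a basis of \(V_m\) by \eqref{eq:dim}. In Type 3 we have
  \([H]=z^2\), and the basis is \(\{x^iz^j:4i+25j\leq10m\}\). In Type
  4 put \((x_1,x_2,x_3,x_4)=(1,x,z,-[H])\). Up to signs, the basis
  consists of the monomials of degree \(5m\) which are at most linear
  in \(x_3\).
\end{proof}

\pg[Lemma.]\label{lma:five} {\em Let \(v\) have Type 5.

  (a) The space \(V_8\) is spanned by the \(42\) monomials \(x^iz^j\)
  with \(i+7j\leq20\) and three further elements:
  \[\begin{array}{l|lll}
      13/2<s<7 & x^{14}z & x^7z^2 & z^3\\
      s=7 & x^{14}z & x^7z^2 & z^3+x^{21}\\
      7<s<22/3 & x^{14}z & x^{21} & z^3\\
      s=22/3 & x^{14}z & x^{21} & z^3-x^{22}.
    \end{array}\]

  (b) We have \(x^iz^j\in\hat V_m\) if \(s\leq7\) and
  \(i+7j\leq5m/2\), and also if \(s>7\) and \(3i+22j\leq8m\).}
\begin{proof}
  (a) By \eqref{eq:dim}, it suffices to show that these \(45\)
  polynomials lie in \(V_8\). Let \(s\leq7\). The \(42\) monomials and
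  \(x^7z^2\) are products of \([x],[y],[Q],[P],[N]\) of total degree
  at most \(8\). The other two elements are \([NH]\) and \([\theta]\).

  At \(s=7\), passing from \(\eps=0\) to \(\eps=1\) substitutes
  \(z-x^7\) for \(z\). So for \(\eps=1\) and \(s=7\), there are complex
  octics whose initial forms are the \(42\) monomials,
  \(x^{14}(z-x^7)\), and
  \[x^7(z-x^7)^2+x^{14}(z-x^7)=x^7z(z-x^7).\] Now raise \(s\) to a
  value in \((7,22/3]\). These forms are at most quadratic in \(z\),
  so the weights of their terms increase by at most \(2/3\). All other
  terms of the octics had weight larger by at least \(1\). Hence the
  new initial forms are the \(42\) monomials, \(-x^{21}\) and
  \(-x^{14}z\). The last element is \([\Theta]\).

  (b) Adjoin all roots of \(T\); they are integral over
  \(\bigoplus V_mT^m\) because \(1\in V_1\). Let \(s\leq7\). Since
  \(x^5\in V_2\), the element \(xT^{2/5}\) is integral. Then
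  \(x^{21}T^{42/5}\) and \([\theta]T^{42/5}\) are integral, and hence
  so is \(zT^{14/5}\). Let \(s>7\). Since \(x^8\in V_3\), the element
  \(xT^{3/8}\) is integral. Then \(x^{22}T^{66/8}\) and
  \([\Theta]T^{66/8}\) are integral, and hence so is
  \(zT^{22/8}\). Taking products gives the claim.
\end{proof}

\pg[Proposition.]\label{prp:identify} {\em Let \(v\) be standard of
  Type \(k\). Then \(f=\ini(F)\) defines a pair \((S,\Delta)\) in Case
  \(k\) of Theorem \ref{thm:components}, and \(L_m(v)=L_m(S,\Delta)\)
  for even \(m\). Up to isomorphism, every pair in that theorem which
  has a truncated model arises in this way, with \(F\) and \(v\)
  defined over \(\CC(t)\).}
\begin{proof}
  In each case the \((x,z)\)-plane is the complement in \(S\) of the
  curve \(D\) where the first homogeneous coordinate vanishes.

  Let \(k\leq4\). By Lemma \ref{lma:manetti}, \(f\) defines a curve
  \(B=\mathrm{div}(f)+8dD\) of degree \(8d\). The ring
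  \(\bigoplus V_mT^m\) is normal, so \(\hat V_m=V_m\). The form
  \(\nu\) has divisor \(-3dD\). Hence
  \(H^0(S,m(K_S+\half B))=V_m\nu^m/f^{m/2}\), and the logarithmic
  forms on the two sides agree.

  Let \(k=5\). By Lemma \ref{lma:five}(a), \(f\) has degree at most
  \(66\) for the weights \((3,22)\), so it defines a curve \(B\) of
  degree \(66\). Since \(D\) has coefficient at least \(1\) in
  \(\Delta\), the space \(L_m(S,\Delta)\) consists of all logarithmic
  forms \(\sigma\nu^m/f^{m/2}\) with \(\sigma\in\CC[x,z]\). It
  therefore contains \(L_m(v)\). Conversely, test such a form along
  the toric divisor at infinity with weights \((\alpha,\beta)\). For
  the corresponding weighted degree we get
  \begin{equation}\label{eq:degree}
    \deg\sigma\leq m\left(\half\deg f-\alpha-\beta\right).
  \end{equation}
  The weights \((3,22)\) give \(\deg\sigma\leq8m\). If \(s\leq7\), the
  weights \((1,7)\) give \(\deg f\leq21\) and so
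  \(\deg\sigma\leq5m/2\). In both ranges, \(\sigma\in\hat V_m\) by
  Lemma \ref{lma:five}(b).

  For the last statement, let \(f\) be the affine equation of a given
  \(B\). We first find a standard \(v\) with \(f\in V_8\). In Cases
  1--4 this is Lemma \ref{lma:manetti}. In Case 5, \(f\) must contain
  \(z^3\). Otherwise \eqref{eq:degree} with weights \((0,1)\) forces
  \(\sigma\in\CC[x]\), and there is no truncated model. If \(f\)
  contains \(x^{22}\), complete the cube in \(z\) and rescale so that
  its leading part is \(z^3-x^{22}\). Then \(f\in V_8\) for
  \(s=22/3\). If \(f\) does not contain \(x^{22}\), add a multiple of
  \(x^7\) to \(z\) to remove \(x^{21}\). Then \(f\in V_8\) for
  \(13/2<s<7\). Finally, lift \(f\) to an octic \(F\) over
  \(\CC[t^{\pm1}]\). Adding a high power of \(t\) times a smooth
  complex octic makes \(F\) smooth without changing \(f\).
\end{proof}

\section{Reducing to standard valuations}
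\label{sct:reducing}

\pg[Proposition.]\label{prp:standard} {\em After base change, the
  valuation \(v\) of any component of a stable model is standard.}

The proof approximates \(v\) by Gauss valuations, using Lemma
\ref{lma:cube} at each stage. Projective changes of coordinates absorb
the error terms of degree at most \(6\), as in Halphen's classical
normal form for a plane branch.

\pg\label{pg:admissible} Suppose that \(v(x)=0\), that \(x\) has
nonconstant residue, and that \(v(y-x^2)>0\). Call a projective change
of coordinates {\em admissible} if its matrix has entries in \(R\) and
is the identity modulo \(t\). Admissible changes preserve these
conditions, and also the order of \(dx\wedge dy\) along \(v\). For
\(G=y-\phi(x)\) we have \(dx\wedge dy=dx\wedge dG\), so this order is
an upper bound for \(v(G)\). Consequently the maxima taken below
exist.

\pg[Lemma.]\label{lma:moves} {\em In this situation, let \(c\geq1\)
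  and \(q\in\CC[x]\). Write \(g\equiv g'\) if \(v(g-g')>c\).

  (i) If \(\deg q\leq4\), there is an admissible change with
  \(v(x'-x)\geq c\) and
  \[y'-x'^2\equiv y-x^2-t^cq(x).\]

  (ii) Let \(G=y-x^2-\lambda^3x^5+\eps\lambda^5x^7\), where
  \(\eps\in\{0,1\}\) and \(\lambda\in R\) has valuation
  \(a\geq1\). Suppose that \(v(G)>3a\), \(c>3a\) and
  \(\deg q\leq6\). Then there are an admissible change and
  \(\lambda'\in\lambda(1+tR)\) for which the corresponding \(G'\)
  satisfies \(G'\equiv G-t^cq(x)\).}
\begin{proof}
  (i) Write \(q(x)=\tilde q(x,x^2)\) with \(\deg\tilde q\leq2\). By
  Hensel's lemma, a matrix congruent to the identity modulo \(t^c\)
  takes the nondegenerate ternary quadratic form \(Q\) to
  \(Q-t^c\tilde q\). This is the required change.

  (ii) The change in (i) deals with the terms of \(q\) of degree at
  most \(4\). For a term \(q_5x^5\), take
  \(\lambda'^3=\lambda^3+q_5t^c\); then
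  \(\lambda'^5\equiv\lambda^5\). For a term \(q_6x^6\), put
  \(e=-q_6t^c/\lambda^3\in tR\) and
  \[u=1+2ex+e^2y,\qquad x'=(x+ey)/u,\qquad y'=y/u.\] Then
  \(y'-x'^2=(y-x^2)/u^2\). Modulo terms of valuation greater than
  \(c-3a\), we have \(u^{-2}=1-4ex\) and \(x'=x(1-ex)\). Since
  \(v(y-x^2-\lambda^3x^5)>3a\), we obtain
  \[G'\equiv G-4e\lambda^3x^6+5e\lambda^3x^6=G-q_6t^cx^6.\qedhere\]
\end{proof}

We now prove Proposition \ref{prp:standard} in four steps. A bar
denotes the residue in \(\kappa(v)\).

\pg[Lines.] Take a basis of the lattice
\(\{\sigma\in A_1:v(\sigma)\geq0\}\) as homogeneous coordinates. Then
\(1,\bar x,\bar y\) are linearly independent. Suppose that \(v\) is
not of Type 1. By Lemma \ref{lma:cube}, \(\bar x\) and \(\bar y\)
satisfy an irreducible equation of degree at most \(8/3\). It is not
linear, so it defines a smooth conic. After a complex change of
coordinates, \(\bar y=\bar x^2\), and we are in the situation of
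\ref{pg:admissible}.

\pg[Conics.] Make an admissible change which maximises
\(c=v(y-x^2)\), and put \(z=(y-x^2)/t^c\). Suppose that \(v\) is not
of Type 2. By Lemmas \ref{lma:cube} and \ref{lma:manetti}, \(\bar x\)
and \(\bar z\) satisfy an irreducible equation of degree at most
\(16/3\) for the weights \((1,4)\). So it is \(\ell(x)z=p(x)\), where
\(\ell\) and \(p\) are coprime, \(\deg\ell\leq1\) and \(\deg p\leq5\).

If \(\ell\) is constant, then \(\deg p=5\) by Lemma \ref{lma:moves}(i)
and the maximality of \(c\). If \(\ell\) is not constant, use the
linear action of \(SL(2,\CC)\) which preserves the quadratic form
\(Q\). It gives coordinates in which \(\bar x'\) is a constant
multiple of \(1/\ell(\bar x)\) and
\(\bar z'=\bar z/\ell(\bar x)^4=p(\bar x)/\ell(\bar x)^5\). Either
way, we may assume that \(\bar z\) is a polynomial of degree exactly
\(5\) in \(\bar x\). Remove its lower terms by Lemma
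\ref{lma:moves}(i). After base change, there is then \(\lambda\in R\)
with
\[v(y-x^2-\lambda^3x^5)>3a,\qquad a=v(\lambda)>0,\qquad 3\mid a.\]

\pg[Slopes up to \(7\).] Take \(\eps=0\) in the polynomial \(G\) of
Lemma \ref{lma:moves}(ii). Maximise \(c=v(G)\) over admissible changes
and over \(\lambda(1+tR)\). Choose the uniformiser so that
\(\lambda=t^a\), and put \(z=G/t^c\) and \(w=w^0_{a,c}\). By
maximality, \(\bar z\) is not a polynomial of degree at most \(6\) in
\(\bar x\).

Suppose that \(s>7\). Apply Lemma \ref{lma:cube} to the valuation
\(w^0_{a,5a}\), which has slope \(7\). We find that its space \(V_8\)
contains a nonzero multiple of \(z^3\), contrary to Lemma
\ref{lma:five}(a). So \(s\leq7\), and we are done if \(v=w\).

Suppose that \(v\neq w\), and let \(h\) be as in Lemma
\ref{lma:cube}. By Lemmas \ref{lma:manetti} and \ref{lma:five}(a),
every \(g\in V_8(w)\) has these properties:
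\begin{itemize}
\item it has degree at most \(3\) in \(z\), and the coefficient of
  \(z^3\) has degree at most \(1\) in \(x\);
\item \(g(x,0)\) has degree at most \(20\) if \(s<7\), and at most
  \(21\) if \(s=7\).
\end{itemize}
As \(h^3\) divides \(\ini_w(F)\), the first property lets us take
\(h=z-p(x)\). We know that \(\deg p\geq7\). The second property then
shows that \(s=7\), that \(\deg p=7\), and that \(\ini_w(F)\) is a
constant times \(h^3\). The coefficients of \(z^3\) and \(x^{21}\)
agree in \(V_8(w)\), so the leading coefficient of \(p\) is
\(-\zeta\) with \(\zeta^3=1\). Remove the lower terms of \(p\) by
Lemma \ref{lma:moves}(ii), and replace \(\lambda\) by
\(\zeta^2\lambda\). We arrive at
\[v(y-x^2-\lambda^3x^5+\lambda^5x^7)>5a.\]

\pg[Slopes beyond \(7\).] Repeat the maximisation with \(\eps=1\),
choose \(t\) with \(\lambda=t^a\) again, and put \(w=w^1_{a,c}\). Now
\(s>7\). At slope \(22/3\) the space \(V_8\) contains no nonzero
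multiple of \(z^3\). So Lemma \ref{lma:cube}, applied to
\(w^1_{a,16a/3}\), gives \(s\leq22/3\). If \(v\neq w\), then as before
\(\ini_w(F)\) is a constant times \((z-p(x))^3\) with
\(\deg p\geq7\). But its coefficient of \(z^2\) has degree at most
\(6\), by Lemma \ref{lma:five}(a). Therefore \(v=w\), and Proposition
\ref{prp:standard} is proved. \qed

\section{Classification}
\label{sct:classif}

\subsection*{Components}

\pg[Proof of Theorem \ref{thm:components}.] The valuation \(v\) of a
component is standard by Proposition \ref{prp:standard}. For
sufficiently divisible \(m\), Lemma \ref{lma:restrict} and Proposition
\ref{prp:identify} give
\[H^0(Z,m(K_Z+\Delta_Z))=L_m(v)=L_m(S,\Delta).\] By \ref{pg:log},
\((Z,\Delta_Z)\) is the truncated model of \((S,\Delta)\). The double
cover over \(Z\) is given by the square root of
\(f=\ini(F)\). Conversely, suppose that \((S,\Delta)\) is in the list
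and has a truncated model. Take \(F\) and \(v\) from Proposition
\ref{prp:identify}. By Lemma \ref{lma:survive}, \(v\) is a component
of the stable model, and the same equalities identify it. \qed

\pg[Proof of Corollary \ref{cor:main}.] (a) The volumes
\((K_Z+\Delta_Z)^2\) of the components add up to \(1\). In Case 5 the
volume is at most \(8^2/66<1\), by \eqref{eq:degree}. So if \(Y\) is
irreducible, its valuation \(v\) has Type 1--4. As \(v\) is the only
vertical divisor, the sections of \(m(K_{\YY/R}+\half\BB)\) are those
sections on the generic fibre which have nonnegative order along
\(v\). Reducing modulo \(t\) gives
\(Y=\mathrm{Proj}\bigoplus V_m=S\), with boundary \(\half B\). In
particular \((S,\half B)\) is log canonical. Conversely, a log
canonical pair in Cases 1--4 is its own truncated model. It has volume
\(1\), so it is the only component of any limit in which it appears.

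(b) A general \(B\) of degree \(66\) is smooth, avoids the singular
points of \(\PP(1,3,22)\), and meets \(D\) transversely. So the pair
is log canonical, and \(K_S+D+\half B\) has degree
\(-26+1+33=8>0\). Write \(B\) as \(z^3+g_2(x)z+g_3(x)=0\), where
\(\deg g_2\leq14\) and \(\deg g_3=22\). The remaining coordinate
changes are \((x,z)\mapsto(\alpha x+\beta,\gamma z)\). So these pairs
have \(15+23-3=35\) moduli. They are components of reducible
limits. The boundary has dimension at most \(35\), and a stable
surface has finitely many involutions and components. Hence these
limits fill out a divisor.

The log canonical pairs in Cases 1--4 have the wrong volume to give
such a component. The remaining pairs with a truncated model have
finite automorphism groups, since these act faithfully on a stable
pair. Each linear system has dimension \(44\). In Case 1, failure of
log canonicity requires a triple point, leaving at most
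\(44-4-8=32\) moduli. In Cases 2--4 the general pair is log canonical
and \(\dim\mathrm{Aut}(S)\geq9\) \cite[Sections 9--10]{ESU}, leaving
at most \(43-9=34\) moduli. \qed

\subsection*{Baskets: restrictions}

\pg[Local results.]\label{pg:local} Let \(X\) be a normal stable
limit. We use the following facts from the main theorem and Section 9
of \cite{ESU}. The non-Gorenstein points of \(X\) lie over the
singular points of \(Y\).
\begin{itemize}
\item Over a point \(\frac1{25}(1,4)\) lies one point
  \(\frac1{50}(1,29)\), with resolution chain \([2,4,3,3]\).
\item Over a point \(\frac14(1,1)\) not on \(B\) lie two points
  \(\frac14(1,1)\).
\item Let \(B\) pass through a point \(\frac14(1,1)\), with
  exceptional curve \(C\), and let \(\tilde B\) be its strict
  transform. The cover is log canonical there if and only if
  \(\tilde B\cdot C=4\) and all local intersection numbers are at most
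  \(2\). It is then of type \(\Sigma(t_1,t_2)\). A point with
  intersection number \(2\), at which \(\tilde B\) has type
  \(A_{n-1}\), gives \(t_i=n\); here \(A_0\) means smooth. Two
  transverse points give \(t_i=0\).
\end{itemize}
The three baskets without \(\Sigma(t_1,t_2)\) are realised by general
branch curves. From now on, assume that \(X\) has a point
\(\Sigma(t_1,t_2)\). Put \(\gamma=0\) if \(Y=\PP(1,1,4)\) and
\(\gamma=1\) if \(Y=\PP(1,4,25)\).

\pg[Lemma.]\label{lma:bound} {\em We have \(t_1+t_2\leq34-\gamma\) and
  \((t_1,t_2)\neq(2,32)\). If \(\gamma=1\), then \(t_1=0\).}
\begin{proof}
  Let \(\tilde X\) be the minimal resolution. Let \(r\) be the number
  of exceptional curves over Gorenstein points, and \(e\) the number
  of irrational singularities. The latter are simple elliptic or cusp
  double points. Each lowers \(\chi(\OO)\) by \(1\), and \(K^2\) by at
  most \(2\) \cite{Laufer}. As \(X\) is a weighted hypersurface,
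  \(H^1(\OO_X)=0\), so \(q(\tilde X)\leq e\). The \(-4\)-curve of
  \(\Sigma(t_1,t_2)\) has discrepancy \(-1\), so this point lowers
  \(K^2\) by \(2\). The chain \([2,4,3,3]\) has discrepancies
  \(-\frac15(2,4,4,3)\), and lowers \(K^2\) by \(3\). Noether's
  formula gives
  \[h^{1,1}(\tilde X)=10\chi(\OO_{\tilde X})-K_{\tilde X}^2+2q(\tilde
    X)\leq40+3\gamma-6e.\] The exceptional curves and an ample class
  span a sublattice of rank \(t_1+t_2+6+4\gamma+r\) in the
  N\'eron--Severi group. Therefore
  \[t_1+t_2+r+6e\leq34-\gamma.\]

  Suppose that \((t_1,t_2)=(2,32)\). Then \(\gamma=r=e=0\), so
  \(K^2_{\tilde X}=0\), the Picard number is \(40\) and the Euler
  number is \(48\). The ruling of \(\FF_4\) induces an elliptic
  fibration on \(\tilde X\), with the \(-4\)-curve as a section. It is
  relatively minimal because \(K^2_{\tilde X}=0\). The two arms of the
  graph are vertical configurations \(D_4\) and \(D_{34}\). They lie
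  in different fibres, since both meet the section. Their ranks add up
  to \(38\), so these fibres are \(I_0^*\) and \(I_{30}^*\) by the
  Shioda--Tate formula (see \cite{SS}). The quadratic twist at these
  two fibres has Euler number \(36\), and hence \(h^{1,1}=30\). But it
  has a fibre \(I_{30}\), so its Picard number is at least \(31\), a
  contradiction.

  Finally let \(\gamma=1\), with coordinates \([x:y:z]\) on
  \(\PP(1,4,25)\). The only monomials of degree \(80\) not divisible
  by \(x^2\) are \(y^{20}\) and \(xyz^3\). The first is absent from
  the equation of \(B\), because \([0:1:0]\in B\). The second is then
  present, because \(B\) is reduced. So \(\tilde B\cap C\) is cut out
  by a quartic \(x(z^3+\cdots)\) in \(x\) and \(z\). This has a simple
  root, so \(t_1=0\).
\end{proof}

\subsection*{Baskets: existence}

\pg[Lemma.]\label{lma:dessins} {\em Let \((k;N_1,N_2,\ldots)\) be one
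  of
  \[(6;N,30-N)\mbox{ with }1\leq N\leq15,\quad(7;2,33),\quad
    (7;4,31),\quad(7;2,2,32),\] and let \(0\leq n_i\leq N_i\). Then
  there are distinct points \(p_i\in\PP^1\) and coprime binary forms
  \(g_2,g_3\), of degrees \(2k,3k\), such that \(4g_2^3+27g_3^2\) has
  order \(n_i\) at \(p_i\) and only simple zeros elsewhere.}
\begin{proof}
  We first draw a connected trivalent graph on the sphere, with \(2k\)
  vertices, whose faces have lengths \(N_1,N_2,\ldots\) and otherwise
  \(1\). A {\em bush of size \(l\)} is a trivalent tree with a root
  and \(l\) other ends, with a loop attached at each of those \(l\)
  ends. It has \(2l-1\) vertices besides the root. It contributes
  \(2(2l-1)+l=5l-2\) to the length of the surrounding face.

  Attach bushes at \(m_1+m_2\) distinct points of a circle: \(m_1\)
  inside, of total size \(l_1\), and \(m_2\) outside, of total size
  \(l_2=k-l_1\). This graph has \(2k\) vertices. Besides the \(k\)
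  loops, its faces have lengths
  \[N=5l_1-m_1+m_2\quad\mbox{and}\quad5k-N.\] Taking \(l_1=m_1=0\)
  gives \(N=1,\ldots,k\). For \(k=6\), taking \(l_1=1,2,3\) and
  \(1\leq m_i\leq l_i\) gives all \(N\) in \([5,9]\), \([9,13]\),
  \([13,17]\) respectively. For \((7;2,2,32)\), start from
  \((6;2,28)\) and insert a bigon in the root edge of a bush.

  The graph determines permutations \(\sigma_0,\sigma_1,\sigma_\infty\)
  of its \(6k\) half-edges, whose cycles are the vertices, edges and
  faces. They act transitively and have product \(1\). Write each
  \(N_i\)-cycle of \(\sigma_\infty\) as the product of a cycle of
  length \(n_i'=\max(n_i,1)\) and \(N_i-n_i'\) transpositions. Assign
  the transpositions to new branch points; this does not change the
  total ramification. Riemann's existence theorem gives a map
  \(j\colon\PP^1\to\PP^1\) of degree \(6k\). All points over \(0\) are
  triple, all points over \(1\) are double, and the poles have orders
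  \(n_1',n_2',\ldots\) and otherwise \(1\). Hence
  \(j=4g_2^3/(4g_2^3+27g_3^2)\) with \(g_2,g_3\) coprime. If
  \(n_i=0\), take \(p_i\) to be a general point.
\end{proof}

Put \(G(U)=U^3+g_2U+g_3\). As \(g_2,g_3\) are coprime, \(G\) has no
triple root over any point of \(\PP^1\). So the curve \(G=0\) has a
point \(A_{n_i-1}\) over \(p_i\) when \(n_i\geq1\), and is otherwise
smooth. We use it to build branch curves. In each construction the
pair is log canonical, so the cover is a stable limit by Corollary
\ref{cor:main}(a).

\pg[\(\PP(1,1,4)\).]\label{pg:114} We seek a form \(\Omega\) of degree
\(16\) which is cubic in the variable \(z\) of weight \(4\). If
\(t_2\leq1\), let the coefficient of \(z^3\) be a quartic with
\(t_1+t_2\) double roots and otherwise simple roots. Take the other
coefficients general. Then \(\tilde B\) is smooth, and we obtain
\(\Sigma(t_1,t_2)\).

For \(t_2\geq2\), apply Lemma \ref{lma:dessins}, and choose binary
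forms \(h\) and \(\ell\), according to the table.
\[\begin{array}{l|c|l|c|c}
    & k & (n_1,n_2,\ldots) & \mathrm{div}\,h & \mathrm{div}\,\ell\\ \hline
    t_1=0 & 7 & (2,2,t_2-2) & p_3 & p_1+p_2\\
    t_1=1 & 7 & (4,t_2-2) & p_2 & 2p_1\\
    t_1\geq2 & 6 & (t_1-2,t_2-2) & p_1+p_2 & 0
  \end{array}\]
In the last row take \(N=\max(t_1-2,1)\). The inequalities
\(n_i\leq N_i\) hold because \(t_1+t_2\leq34\) and
\((t_1,t_2)\neq(2,32)\).

Near each \(p_i\), with local parameter \(\xi\), factorise
\(G=(U-e)q(U)\), where \(e(\xi)\) is a simple root. Then \(q(e)\) is a
unit, and the discriminant of the quadratic \(q\) has order
\(n_i\). Let \(\rho(\xi)\) be the mean of the roots of \(q\). Choose a
binary form \(r\) of degree \(k\) such that \(r\equiv e\) modulo \(h\)
at the zeros of \(h\), and \(r\equiv\rho\) modulo \(\ell\) at the zeros
of \(\ell\). This imposes at most three conditions. Set
\[\Omega=\frac{G(h\ell z+r)}{h\ell^2}=h^2\ell z^3+\cdots.\] The local
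formulas below show that \(\Omega\) is a polynomial, and it has degree
\(16\). Away from the fibres over the \(p_i\), the curve \(\tilde B\)
is isomorphic to \(G=0\), so it is smooth. Over \(p_i\) we use a fibre
coordinate \(z_1\), equal to a unit times \(z\) plus a function of
\(\xi\). With \(w=1/z_1\) we have \(C=\{w=0\}\).
\begin{itemize}
\item At a zero of \(h\), write \(h\ell z+r=e+\xi z_1\). Up to a unit,
  \(\Omega=z_1q(e+\xi z_1)\). The branch \(z_1=0\) is smooth and
  misses \(C\). The rest of the curve is
  \[q(e)w^2+q'(e)\xi w+\xi^2=0.\] Its discriminant has order
  \(n_i+2\). So \(\tilde B\) has a point \(A_{n_i+1}\), where it meets
  \(C\) with multiplicity \(2\).
\item At a zero of \(\ell\) of order \(\mu\), we have
  \(n_i=2\mu\). Write \(h\ell z+r=\rho+\xi^\mu z_1\). Up to a unit,
  \(\Omega=(\xi^\mu z_1+\rho-e)(z_1^2-u)\), where \(u\) and \(\rho-e\)
  are units. So \(\tilde B\) is smooth along this fibre, and meets
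  \(C\) with multiplicity \(\mu\).
\end{itemize}
By \ref{pg:local}, the cover has a point \(\Sigma(t_1,t_2)\), and it
is smooth elsewhere.

\pg[\(\PP(1,4,25)\).] Let \(0\leq t_2\leq33\). Apply Lemma
\ref{lma:dessins} with \(k=7\) and \((n_1,n_2)=(2,t_2)\). Choose an
affine coordinate \(y\) with \(p_1=0\) and \(p_2=\infty\), and let
\(r\in\CC\) be the double root of \(G\) over \(0\). By the second
calculation in \ref{pg:114},
\[\Omega=\frac{G(yz+r)}{y^2}=yz^3+3rz^2+\frac{G'(r)}{y}z+
  \frac{G(r)}{y^2}\] is a polynomial which defines a smooth affine
curve. Its last two coefficients have degrees at most \(13\) and
\(19\). Homogenising to degree \(80\) gives \(xyz^3\) plus a multiple
of \(x^2\). So \(B\) is the union of \(D=\{x=0\}\) and a curve which
meets \(D\) only at the two singular points of the surface.

In the orbifold chart at \([0:0:1]\), the curve \(B\) has an ordinary
node, so the pair is log canonical there. Over \([0:1:0]\), the
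functions \(1/y\) and \(z/y^6\) are coordinates along \(C\) away from
the strict transform of \(D\). Since \((yz+r)/y^7=z/y^6+r/y^7\), they
identify \(\tilde B\) with the curve \(G=0\), and \(C\) with the fibre
over \(p_2\). The fourth intersection with \(C\) comes from \(D\), and
is transverse. So the cover has exactly the singularities
\(\frac1{50}(1,29)\) and \(\Sigma(0,t_2)\).

Together with Lemma \ref{lma:bound} and \ref{pg:114}, this proves
Theorem \ref{thm:baskets}. There are \(324\) pairs
\(0\leq t_1\leq t_2\) with sum at most \(34\), so the number of
baskets is \(323+34+3=360\). \qed

\section{Conclusion}
\label{sct:conclusion}

\pg\label{pg:example} The following counterexample to the bounds of
\cite{ESU} can be checked by hand. On \(\PP(1,1,4)\), put
\[U=xyz-x^6-y^6,\qquad\Omega=U(zU+x^{10}).\] The two factors meet only
at the vertex. Elsewhere the first is smooth. The second is quadratic
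in \(z\), with coprime coefficients and nonzero discriminant, so it
has at worst \(A_n\) singularities. Put \(w=1/z\). Near \(x=w=0\), the
two branches are
\[x-w(1+x^6)=0\quad\mbox{and}\quad x-w(1+x^6)+x^{10}w^2=0.\] They are
transverse to \(C\) and have contact of order \(12\) with each
other. Near \(y=w=0\), the same calculation gives contact of order
\(2\). So the double cover is a normal stable limit with a point
\(\Sigma(4,24)\).

\pg A stable model is determined by the valuations of its
components. For a given algebraic family of octics, our proof
identifies these: they are the standard valuations whose pair
\((S,\Delta)\) has a truncated model. However, we have not determined
which collections of components can be glued into a single stable
limit. In particular, the number of boundary divisors remains open.

\end{document}
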